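\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\um}{\underline m}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A martingale proof of the generalized four moment theorem and
the CLT for the spiked eigenvalues of general Fisher matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

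\begin{document}
\maketitle

\begin{abstract}
Jiang, Hou and Bai gave a generalized four moment theorem and a central
limit theorem for the spiked eigenvalues of a high-dimensional Fisher
matrix. The population covariances are general, the spikes may diverge or
lie between components of the bulk, and fourth moments may be infinite.
We prove both theorems by one elementary argument. Starting from a
diagonal matrix of signs, we insert the observations one at a time in such
a way that the inverse matrix is almost a martingale. This single process
gives the ranks of the outliers, their centering and their Gaussian
fluctuations. No comparison with Gaussian samples is made, and no theorem
on the location of eigenvalues is used. The limiting variance comes out in
closed form.
\end{abstract}

\section{Introduction}

This paper concerns the outlying eigenvalues of a high-dimensional Fisher
matrix, the basic statistic of two-sample covariance tests and of signal
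detection in coloured noise. Two independent $p$-variate samples, of sizes
comparable to $p$, have population covariances $\Sigma_1$ and $\Sigma_2$.
The spectrum of $\Sigma_1\Sigma_2^{-1}$ consists of a bounded bulk and
finitely many spikes of arbitrary rank and size. Jiang, Hou and Bai (2019),
cited below as JHB, gave a generalized four moment theorem (G4MT) for this
model and deduced a central limit theorem (CLT) for the sample eigenvalues
attached to each distant spike. Our goal is a simpler, self-contained proof
of these two results.

They come from two lines of work. The first is universality by comparison.
The four moment theorem of Tao and Vu (2011) transfers local eigenvalue
statistics from Gaussian to general matrices. Jiang and Bai (2021) adapted
this idea to the outliers of a sample covariance matrix, with a tail
condition in place of matching moments.

The second is the spiked model of Johnstone (2001). Its phase transition was
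found by Baik, Ben Arous and P\'ech\'e (2005). Paul (2007) and Bai and Yao
(2008, 2012) obtained the fluctuations of the outliers from a Schur
complement of fixed size, a reduction that we also use. Wang and Yao (2017)
treated Fisher matrices with block diagonal covariances and finite fourth
moments.

For general Fisher matrices, the only proofs we know are that of JHB and
its revision by Jiang, Hou, Bai and Li (2022). They have separate stages.
The outliers are first located by a phase transition theorem, proved in
Jiang, Hu and Hou (2019); this is a two-sample form of the exact separation
of Bai and Silverstein (1998, 1999). The Schur complement is then compared
with its Gaussian version. Finally the Gaussian case is computed and the
characteristic equation is expanded.

We replace these stages by one computation at a real spectral parameter.
Each observation changes the inverse matrix by a Sherman--Morrison term,
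and we cancel its mean by removing a deterministic matrix at the same time.
The process is adapted, so a stopping time controls it without
leave-one-out estimates. It never passes through a singular matrix, which
fixes the ranks of the outliers. Its conditional variance is governed by a
$2\times2$ matrix that stays invertible because the spike is distant. Apart
from textbook facts, the inputs are a moment inequality for quadratic forms
and the martingale CLT.

Several ingredients have precedents. Adding rank-one terms one at a time
goes back to Mar\v cenko and Pastur (1967). Its use to keep eigenvalues away
from a moving barrier is due to Batson, Spielman and Srivastava (2012), and
in the random setting to Srivastava and Vershynin (2013) and Chafa\"\i\ and
Tikhomirov (2018). Making a resolvent a martingale is the method of
characteristics; see von Soosten and Warzel (2019) and, for covariance
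matrices, Ma and Misiakiewicz (2026). Bai, Miao and Pan (2007) applied the
martingale CLT to bilinear forms of a resolvent, with a different martingale.

Section~\ref{s:pre} gives the model and the assumptions.
Section~\ref{s:main} derives both theorems from one proposition, which is
proved in the Supplement. Section~\ref{s:num} checks the constants against
known values, and Section~\ref{s:con} concludes.

\section{Problem Description and Preliminaries}\label{s:pre}

Let $X$ and $Y$ be the standardized data, of sizes $p\times n_1$ and
$p\times n_2$. Put $S_1=XX^*/n_1$ and $S_2=YY^*/n_2$, and take a singular
value decomposition
\[
T=\Sigma_1^{1/2}\Sigma_2^{-1/2}=(U_1,U_2)\diag(D_1,D_2)^{1/2}(V_1,V_2)^* .
\]
The diagonal matrix $D_1$ has fixed order $M$ and contains the spikes
$\alpha_k>0$, with multiplicities $m_k$. Let $j_k$ be the number of
eigenvalues of $T^*T$ above $\alpha_k$. Both $\alpha_k$ and $j_k$ may depend
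on $p$. The Fisher matrix is $F=T^*S_1TS_2^{-1}$, with eigenvalues
$l_1\ge\dots\ge l_p$.

Given $c_1,c_2$, a probability measure $H$ and a real $\alpha\ne0$, write
$\av\cdot$ for integration against $H$ and set
\begin{gather*}
f(t)=\frac t{\alpha-t},\qquad g(t)=\frac\alpha{\alpha-t}=1+f(t),\\
b_1=1+c_1\av f,\qquad b_2=1-c_2\av g,\qquad
\psi(\alpha)=\frac{\alpha b_1}{b_2},\qquad
h=c_2b_1+c_1b_2=c_1+c_2-c_1c_2 .
\end{gather*}
Let $\psi_n$ be the function formed from $p/n_1$, $p/n_2$ and the empirical
spectral distribution $H_n$ of $D_2$. Put $q=2$ in the real case and $q=1$
in the complex case.

\begin{description}
\item[Assumption {[A]}.] $X$ and $Y$ are independent. Their entries are
i.i.d.\ copies of $x$ and $y$, of mean $0$ and variance $1$. Either $x,y,T$
are real, or $\E x^2=\E y^2=0$.
\item[Assumption {[B]}.] $t^4\Pp(|x|>t)\to0$ and $t^4\Pp(|y|>t)\to0$ as
$t\to\infty$.
\item[Assumption {[C]}.] $\|D_2\|$ is bounded and $H_n\to H$. Uniformly over
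the eigenvalues $t\ne\alpha_k$ of $T^*T$, $|1-t/\alpha_k|$ is bounded away
from $0$.
\item[Assumption {[D]}.] Write $U_1=(u_{ts})$ and $V_1=(v_{ts})$. Let
$\chi_1=\E[|x|^4;|x|\le\sqrt p]-1-q$, and define $\chi_2$ in the same way
from $y$. Then $\chi_1\sum_{t,s}|u_{ts}|^4\to0$ and
$\chi_2\sum_{t,s}|v_{ts}|^4\to0$.
\item[Assumption {[E]}.] $p/n_1\to c_1\in(0,\infty)$ and
$p/n_2\to c_2\in(0,1)$. Each $\alpha_k$ tends to a point of $[0,\infty]$
outside the support of $H$, at which $\psi'>0$. At $0$ and $\infty$,
functions of $\alpha$ are understood as limits.
\end{description}

\begin{remark}
These are the hypotheses of JHB, with three points made precise. The limits
in [E] are as in Jiang, Hu and Hou (2019). The separation in [C] is what it
means for $\alpha_k$ to be a spike of multiplicity $m_k$, and the proof in
JHB uses it. Finally, the formula printed for [D] in JHB has its truncating
indicator outside the expectation. Jiang et al.\ (2022) restate it as
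\[
\max_{t,s}|u_{ts}|^2\big(\E[|x|^4;|x|<\eta_n\sqrt{n_1}]-\mu\big)\to0,
\]
where $\eta_n\to0$ and $p^2\Pp(|x|\ge\eta_n\sqrt{n_1})\to0$. For the
Gaussian value $\mu=1+q$ this implies [D], because the two truncated moments
differ by $o(1)$ and $\sum_t|u_{ts}|^4\le\max_t|u_{ts}|^2$. For every
constant $\mu$ it implies the following weaker condition, which is all that
our key proposition needs.
\end{remark}

\begin{description}
\item[Assumption {[D$'$]}.] Each of the two samples either has a finite
fourth moment or satisfies its half of [D].
\end{description}

From now on $c_a,b_a,h$ and $\av\cdot$ take their finite-$n$ values, except
where limits are specified. The letter $K$ denotes constants independent of
$p$, and ``w.h.p.'' means with probability tending to one. We write
$\|\cdot\|$ for the operator norm and $\|\cdot\|_r$ for Schatten norms. For
vectors, $|\cdot|$ and $|\cdot|_4$ are the $\ell^2$ and $\ell^4$ norms. Test
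matrices are Hermitian, and real in the real case. The number of negative
eigenvalues is denoted by $\Neg$. It is additive over an invertible
principal block and its Schur complement.

\subsection{The phase transition condition}

Call a sequence $\alpha=\alpha_p\neq0$ \emph{regular} if $g$ is uniformly
bounded on the spectrum of $D_2$, $\psi_n'(\alpha)\ge1/K$, and, when
$\alpha<0$, also $|b_1|\ge1/K$. Every spike is regular. Define
\[
\Lambda=\diag(c_1,c_2),\qquad
\Gamma=\begin{pmatrix}\av{f^2}&-\av{fg}\\-\av{fg}&\av{g^2}\end{pmatrix},
\qquad \sigma=(\Lambda^{-1}-\Gamma)^{-1}.
\]

\begin{lemma}\label{l:det}
Let $\alpha$ be regular. Then $b_2\ge1/K$, and $b_1\ge1/K$ if $\alpha>0$.
For diagonal $0\le\Lambda'\le\Lambda$ we have
$\|(I-\Gamma\Lambda')^{-1}\|\le K$. Moreover $\sigma\ge\Lambda$ and
\begin{equation}\label{e:sig}
\sigma_{11}+\sigma_{22}-2\sigma_{12}=\frac h{b_2^2\,\psi_n'(\alpha)} .
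\end{equation}
\end{lemma}

\begin{proof}
Let $Q=\Lambda^{1/2}\Gamma\Lambda^{1/2}\ge0$. From
$\alpha\partial_\alpha f=\alpha\partial_\alpha g=-fg$ and $g=1+f$,
\[
b_2^2\psi_n'=b_1b_2-h\av{fg}
=1-c_2-2c_2\av f-c_1c_2\av f^2-h\av{f^2}=\det(I-Q).
\]
The entries of $\Lambda^{-1}-\Gamma$ add up to $1/c_1+1/c_2-1=h/(c_1c_2)>0$.
So $I-Q$ has a positive eigenvalue. Its determinant is positive, so both
eigenvalues lie in $(0,1]$. This gives $\sigma\ge\Lambda$, and Cramer's rule
gives \eqref{e:sig}. Next, $b_2\ge1-\sqrt{c_2Q_{22}}\ge1-\sqrt{c_2}$. Hence
$\det(I-Q)\ge1/K$ and $\|Q\|\le1-1/K$. Since
$\|\Lambda'^{1/2}\Gamma\Lambda'^{1/2}\|\le\|Q\|$, the Neumann series bounds
$(I-\Gamma\Lambda')^{-1}$. If $\alpha>0$, then $f+f^2=fg\ge0$, so
$b_1\ge1-Q_{11}\ge1/K$.
\end{proof}

As $\alpha\partial_\alpha f=-fg$ is bounded, regularity persists under small
relative changes of $\alpha$. In that range $b_a$, $\Gamma$ and $\psi_n'$
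are uniformly Lipschitz functions of $\log|\alpha|$.

\section{Main Results}\label{s:main}

\subsection{Truncation}

We alter the entries on a rare event without changing their first two
moments, so that no recentering is needed.

\begin{lemma}\label{l:trunc}
There is a variable $\hat x=\hat x_p$ with the same first and second moments
as $x$, such that $\Pp(\hat x\ne x)=o(p^{-2})$,
$\E[|\hat x|^4;\hat x\ne x]\to0$, and
\[
\mu_4:=\E|\hat x|^4=1+q+\chi_1+o(1)=O(\log p),\qquad
\mu_8:=\E|\hat x|^8=o(p^2).
\]
\end{lemma}

\begin{proof}
Take $\varepsilon=\varepsilon_p\to0$, positive and at least
$\sup_{t\ge\sqrt p}t^4\Pp(|x|>t)$. Let $\mathcal B$ be the union of
$\{|x|>\sqrt p\}$ and an independent event of probability $\varepsilon/p^2$.
Then $\varepsilon/p^2\le\Pp(\mathcal B)\le2\varepsilon/p^2$. Integrating the
tail gives $\E[|x|^2;\mathcal B]\le3\varepsilon/p$, so
$\E[|x|^2\mid\mathcal B]\le3p$. On $\mathcal B$, replace $x$ by an
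independent Gaussian variable in $\mathbb R$ or $\mathbb R^2$ with the mean
and covariance of $x$ given $\mathcal B$. The event $\mathcal B$ then
contributes $O(\varepsilon)$ to $\mu_4$ and $O(\varepsilon p^2)$ to $\mu_8$.
Off $\mathcal B$, integrate the tail in [B] up to $\sqrt p$.
\end{proof}

Doing this independently for all entries of $X$ and $Y$ leaves both matrices
unchanged w.h.p. We work with the altered entries and drop the hats.

\subsection{The CLT and the generalized four moment theorem}

Let $\tilde F=D_2^{1/2}U_2^*S_1U_2D_2^{1/2}(V_2^*S_2V_2)^{-1}$ be the Fisher
matrix of the bulk. Let $m(\lambda)$ be the Stieltjes transform of its
limiting spectral distribution, which depends only on $(c_1,c_2,H)$ (Zheng,
Bai and Yao, 2017). Put $\um=c_1m-(1-c_1)/\lambda$. The functions
$m_2,\um_2,m_3$ of JHB are $m'$, $\um'$ and $(\lambda m)'$. We normalize the
GOE and GUE so that the trace against a test matrix $\Psi$ has variance
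$q\|\Psi\|_2^2$.

\begin{theorem}[CLT]\label{t:clt}
Under {\rm[A]--[E]}, the vector with coordinates
\[
\gamma_i=\sqrt p\,\Big(\frac{l_{j_k+i}}{\psi_n(\alpha_k)}-1\Big),
\qquad 1\le i\le m_k,
\]
converges in law to the decreasingly ordered eigenvalues of $-\Omega/\kappa$.
Here $\theta^{-1/2}\Omega$ is a GOE (real case) or GUE (complex case) matrix
of order $m_k$. With limiting parameters, $\alpha=\lim\alpha_k$ and
$\lambda=\psi(\alpha)$,
\begin{align}
\kappa&=1+c_2(\lambda^2m)'+\alpha(\lambda\um)'=\frac{b_1}{\psi'(\alpha)},
\label{e:kappa}\\
\theta&=c_2+c_2^2(\lambda^2m)'+c_1\alpha^2\um'+2c_1c_2\alpha(\lambda m)'
=\frac{c_1+c_2-c_1c_2}{\psi'(\alpha)} .\label{e:theta}
\end{align}
\end{theorem}

The middle expressions are the constants $\kappa_s$ and $\theta_k$ of JHB.

To prove the theorem we first remove the spikes from the problem. Let
$\cP(\lambda)=V^*(\lambda S_2-T^*S_1T)V$, where $V=(V_1,V_2)$, and let
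$\cS(\lambda)$ be its Schur complement on the first $M$ coordinates. Fix a
regular $\alpha$ and put $\lambda=\psi_n(\alpha)$,
$\epsilon_1=-\sgn\alpha$, $\epsilon_2=1$. Writing $f,g$ for $f(D_2),g(D_2)$,
define the $(p+M)\times p$ matrices
\[
B_1=\begin{pmatrix}U_1^*\\0\\|f|^{1/2}U_2^*\end{pmatrix},\qquad
B_2=\begin{pmatrix}0\\V_1^*\\|g|^{1/2}V_2^*\end{pmatrix},
\]
and set
\[
A=A^{(1)}+A^{(2)},\qquad A^{(a)}=\epsilon_ab_a^{-1}B_aS_aB_a^* .
\]
Let $A_\circ$ be the last diagonal block of $A$, of order $p-M$, and let
$\Phi$ be its Schur complement, of order $2M$. None of these matrices
involves $D_1$. Put $J_0=\diag(\epsilon_1I_M,I_M)$ and
$W=\sqrt p\,(\Phi-J_0)$. Since $\lambda b_2=\alpha b_1$ and $f/g=D_2/\alpha$,
\[
\cP(\lambda)=\lambda b_2\,(\Upsilon\oplus|g|^{-1/2})^*A\,
(\Upsilon\oplus|g|^{-1/2}),\qquad
\Upsilon=\begin{pmatrix}|D_1/\alpha|^{1/2}\\I_M\end{pmatrix}.
\]
Therefore
\begin{equation}\label{e:schur}
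\frac{\cS(\lambda)}{\lambda b_2}=\Upsilon^*\Phi\Upsilon
=I-\frac{D_1}\alpha+\frac1{\sqrt p}\,\Upsilon^*W\Upsilon .
\end{equation}

\begin{proposition}\label{p:key}
Assume {\rm[A], [B], [D$'$]} and the limits of $p/n_a$ in {\rm[E]}. Let
$\alpha$ be regular.
\begin{enumerate}
\item[\rm(i)] W.h.p.\ $A$ and $A_\circ$ are invertible and, if $\alpha>0$,
$\Neg A_\circ$ is the number of eigenvalues of $D_2$ above $\alpha$.
\item[\rm(ii)] $W$ is tight. For bounded test matrices $\Psi=(\Psi_{ab})$
with $M\times M$ blocks, $\E e^{i\tr\Psi W}-e^{-v(\Psi)/2}\to0$, where
\[
v(\Psi)=q\sum_{a,b}\epsilon_a\epsilon_b\sigma_{ab}\|\Psi_{ab}\|_2^2
+c_1\chi_1\sum_t(U_1\Psi_{11}U_1^*)_{tt}^2
+c_2\chi_2\sum_t(V_1\Psi_{22}V_1^*)_{tt}^2 .
\]
\item[\rm(iii)] $\tr(A^{(2)}_\circ A_\circ^{-1})=p\av g+o_P(\sqrt p)$.
\end{enumerate}
\end{proposition}

The proof is in the Supplement. Under [D] the last two terms of $v$ tend to
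zero. Taking $D_2=0$ and $\alpha=1$ gives
$A=(-U_1^*S_1U_1)\oplus b_2^{-1}V^*S_2V$, so (i) also shows that $S_2$ is
invertible w.h.p. On this event, for any regular $\alpha$, the trace in (iii)
equals $\lambda\tr(\lambda-\tilde F)^{-1}$.

\begin{proof}[Proof of Theorem~\ref{t:clt}]
Until Step 4, $\kappa$ and $\theta$ denote the right-hand expressions in
\eqref{e:kappa} and \eqref{e:theta}. Let $\cP_k$ be obtained from $\cP$ by
deleting the $m_k$ rows and columns of the spike $\alpha_k$, and let $\cS_k$
be its Schur complement in $\cP$. For real $s$ put
\[
\lambda_s=\psi_n(\alpha_k)(1+s/\sqrt p),\qquad
\cY(s)=\sqrt p\,\cS_k(\lambda_s)/\lambda_0 .
\]

\emph{Step 1: a fixed $s$.} We have $\lambda_s=\psi_n(\alpha)$ for a regular
$\alpha$ with $\sqrt p\,(1-\alpha_k/\alpha)=s\kappa/b_2+o(1)$. In
\eqref{e:schur}, divide the row and column of each other spike $\alpha_u$ by
$(1+\alpha_u/\alpha)^{1/2}$. The random term is then $O_P(p^{-1/2})$, and the
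entries $(1-\alpha_u/\alpha)/(1+\alpha_u/\alpha)$ are bounded away from zero
by [C]. So the block of the other spikes has one negative eigenvalue for each
spike above $\alpha_k$, counted with multiplicity. Eliminating this block
changes the $k$th block by $O_P(1/p)$. Together with (i), this gives
\begin{gather}
\text{w.h.p.\ $\cP_k(\lambda_s)$ is invertible and }
\Neg\cP_k(\lambda_s)=j_k,\label{e:rank}\\
\cY(s)=s\kappa I+b_2[\Upsilon^*W\Upsilon]_{kk}+o_P(1)\ \Rightarrow\
s\kappa I+\Omega .\label{e:onept}
\end{gather}
For the convergence, let $\Psi$ be supported on the $k$th block. All four
blocks of $\Upsilon\Psi\Upsilon^*$ equal $\Psi+o(1)$, so \eqref{e:sig} gives
$b_2^2v(\Upsilon\Psi\Upsilon^*)\to q\theta\|\Psi\|_2^2$. Now apply (ii).

\emph{Step 2: $\cY$ is asymptotically affine.} When $S_2>0$, a block
triangular congruence makes $V^*S_2V$ block diagonal without changing
$\cS_k$. Diagonalizing the complementary block then gives
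\[
\cS_k(\lambda)=\lambda O_1-O_0+\sum_i\frac{w_iw_i^*}{\rho_i-\lambda},
\qquad O_1>0,
\]
where the $\rho_i$ are the roots of $\det\cP_k$. Exactly $\Neg\cP_k(\lambda)$
of them exceed $\lambda$. As \eqref{e:rank} holds for every fixed $s$, we get
$\sqrt p\min_i|\rho_i/\lambda_0-1|\to\infty$ in probability. Hence in
\[
\cY(s)-\cY(0)=s\Big(O_1+\sum_i
\frac{w_iw_i^*}{(\rho_i-\lambda_s)(\rho_i-\lambda_0)}\Big)
\]
the bracket lies between $(1\pm o_P(1))\cY'(0)$ in the order of Hermitian
matrices. The case $s=1$ shows that $\cY'(0)$ is tight. By \eqref{e:onept},
any limit $(\Omega_0,\Omega_1)$ in law of $(\cY(0),\cY'(0))$ satisfies
$\Omega_0+s\Omega_1\overset d=\Omega+s\kappa I$ for all $s$. Dividing by
$s\to\infty$ gives $\Omega_1=\kappa I$. Thus
$\cY(s)=\cY(0)+s\kappa I+o_P(1)$.

\emph{Step 3: counting.} By \eqref{e:rank}, w.h.p.\ the number of $l_j$ above
$\lambda_s$ is $\Neg\cP(\lambda_s)=j_k+\Neg\cY(s)$. So $\gamma_i>s$ exactly
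when the $i$th largest eigenvalue of $-\cY(s)$ is positive. That eigenvalue
is $\kappa(\eta_i-s)+o_P(1)$, where $\eta_i$ is the $i$th largest eigenvalue
of $-\cY(0)/\kappa$. The $\eta_i$ are tight. Letting $s$ range over a finite
grid of small mesh, we get $\gamma_i-\eta_i\to0$ in probability. The
convergence now follows from \eqref{e:onept} at $s=0$.

\emph{Step 4: the two forms of the constants.} Use limiting parameters, and
let $\alpha\in(0,\infty)$ lie outside the support of $H$, with
$\psi'(\alpha)>0$. To compute $m$ we may take the spectrum of $D_2$ inside
that support. By (i), applied on both sides of $\alpha$, w.h.p.\ $\tilde F$
has no eigenvalue in a fixed neighbourhood of $\lambda=\psi(\alpha)$. So (iii)
gives $-\lambda m=\av g$, that is,
\[
b_2=1+c_2\lambda m,\qquad b_1=-\lambda\um,\qquad \alpha\um+b_2=0 .
\]
Differentiate in $\lambda$, using $d\alpha/d\lambda=1/\psi'$ and
$\lambda b_2=\alpha b_1$. The middle expression in \eqref{e:kappa} is
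$(\lambda b_2)'-\alpha b_1'=b_1/\psi'$. Since
$(\lambda\um)'=c_1(\lambda m)'$, the one in \eqref{e:theta} is
\[
c_2\kappa+c_1\alpha(\alpha\um'+b_2')=c_2\kappa-c_1\alpha\um/\psi'
=(c_2b_1+c_1b_2)/\psi'.
\]
The cases $\alpha=0$ and $\alpha=\infty$ follow by taking limits.
\end{proof}

The G4MT concerns the matrix $\Omega_M(\lambda,X,Y)$, which JHB write as a
sum of five terms. By their expansion of the Schur complement, it is
determined by
\begin{equation}\label{e:Om}
\frac{\cS(\lambda)}\lambda=\Big(1-\frac{t_\lambda}{n_2}\Big)I
-\frac{t_\lambda+n_1-p+M}{n_1\lambda}\,D_1+\frac{\Omega_M}{\sqrt p},
\qquad t_\lambda=\lambda\tr(\lambda-\tilde F)^{-1}.
\end{equation}
They use it at $\lambda=\psi_n(\alpha_k)$. We allow any regular point.

\begin{theorem}[G4MT]\label{t:g4}
Let $(X,Y)$ and $(X',Y')$ both satisfy {\rm[A]--[E]}, with the same $T$, and
let $\lambda=\psi_n(\alpha)$ with $\alpha$ regular. If one of
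$\Omega_M(\lambda,X,Y)$ and $\Omega_M(\lambda,X',Y')$ converges in law, then
so does the other, to the same limit. For $\alpha=\alpha_k$, the $k$th
diagonal block always converges to the matrix $\Omega$ of
Theorem~\ref{t:clt}.
\end{theorem}

\begin{proof}
By (iii), $1-t_\lambda/n_2=b_2+o_P(p^{-1/2})$ and
$(t_\lambda+n_1-p+M)/n_1=b_1+o_P(p^{-1/2})$. As $b_1/\lambda=b_2/\alpha$,
comparing \eqref{e:schur} with \eqref{e:Om} gives
\[
\Omega_M=b_2\Upsilon^*(W+o_P(1))\Upsilon .
\]
The last assertion is now \eqref{e:onept} at $s=0$. If $\Upsilon$ is bounded,
then by (ii) and [D] the two characteristic functions differ by $o(1)$.
Otherwise $|(D_1)_{ii}/\alpha|\to\infty$ for some $i$, along a subsequence.
The entry $(\Omega_M)_{ii}$ divided by this number is $b_2W_{ii}+o_P(1)$, and
$W_{ii}$ is asymptotically normal with variance $q\sigma_{11}\ge qc_1$. In
that case neither sequence is tight.
\end{proof}

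\begin{remark}\label{r:cum}
Replace [D] by [D$'$], which allows diagonal $T$ when the fourth moments are
finite. Let $U_{(k)}$ and $V_{(k)}$ consist of the columns belonging to
$\alpha_k$. The same proof gives Theorem~\ref{t:clt} with a centered Gaussian
matrix $\Omega$ such that
\[
\Var\tr\Psi\Omega=q\theta\|\Psi\|_2^2+\lim b_2^2\sum_t
\Big[c_1\chi_1(U_{(k)}\Psi U_{(k)}^*)_{tt}^2
+c_2\chi_2(V_{(k)}\Psi V_{(k)}^*)_{tt}^2\Big],
\]
provided that the limit exists for all $\Psi$. The coefficients $c_ab_2^2$
agree with those of Jiang et al.\ (2022), which revise the ones in JHB.
\end{remark}

\section{Comparison with Known Values}\label{s:num}

For $H=\delta_1$ we have
\[
b_1=\frac{\alpha-1+c_1}{\alpha-1},\qquad
\psi'(\alpha)=\frac{(1-c_2)\alpha^2-2\alpha+1-c_1}{((1-c_2)\alpha-1)^2}.
\]
Then $\kappa$, $\psi^2\theta$ and $\psi^2b_2^2(c_1+c_2)$ are exactly the
constants $\Delta(\lambda_i)$, $\theta_i$ and $\omega_i$ of Wang and Yao
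(2017). The simulations of JHB use $c_1=0.2$ and $c_2=0.5$. There our formulas
give $2\theta/\kappa^2=2.333$ for $\alpha=20$ and $1.330$ for $\alpha=0.1$,
and $(\theta,\kappa)=(1.157,1.446)$ for $\alpha=0.2$. The values that JHB
report at $p=200$ are $2.383$, $1.343$ and $(1.163,1.441)$. We have not run
new simulations.

\section{Conclusion}\label{s:con}

Both theorems follow from the martingale CLT for one stopped process. The
condition $\psi'>0$ keeps its variance finite, the tail condition [B] keeps
its jumps small, and [D] removes the only term of the variance that depends
on the laws of the entries. For a simple spike the limiting variance is
$q(c_1+c_2-c_1c_2)\psi'(\alpha)/b_1^2$, whatever the bulk $H$.

\appendix
\section{Supplement: Proof of Proposition~\ref{p:key}}

\subsection{Standard tools}

Let $z$ be a column of $X$ or $Y$, with entry moments $\mu_4,\mu_8$ as in
Lemma~\ref{l:trunc}. For deterministic test matrices $L,L'$,
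\begin{gather}
\Cov(z^*Lz,z^*L'z)=q\tr LL'+(\mu_4-1-q)\sum_tL_{tt}L'_{tt},\label{e:cov}\\
\E|z^*Lz-\tr L|^4\le K\big(\mu_4^2\|L\|_2^4+\mu_8\|L\|_4^4\big).\label{e:bs}
\end{gather}
The first formula is a direct expansion. The second is Lemma 2.7 of Bai and
Silverstein (1998).

The second derivative of $|\cdot|_4^2$ in a direction $w$ is at most
$6|w|_4^2$. By Taylor's formula, martingale differences $w_j\in\mathbb C^p$
therefore satisfy (see Pinelis, 1994)
\begin{equation}\label{e:type}
\E\Big|\sum_jw_j\Big|_4^2\le3\sum_j\E|w_j|_4^2 .
\end{equation}

Write $\E'$ for conditional expectation given the first $j-1$ steps. An
adapted array $(\phi_j)$ of length $O(p)$ is \emph{negligible} if
$\max_j|\sum_{i\le j}\phi_i|\to0$ in probability. This holds if, uniformly in
$j$, either $\E'|\phi_j|=o_P(1/p)$, or both $\E'\phi_j$ and $\E'|\phi_j|^2$
are $o_P(1/p)$. To see this, stop before the sum of these conditional moments
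exceeds a small level, and apply Markov's or Doob's inequality.

Finally, let $\phi_j$ be real martingale differences with
$\sum\E'\phi_j^2\to v$ and $\sum\E'[\phi_j^2;|\phi_j|>\eta]\to0$ in
probability, for a constant $v$ and every $\eta>0$. Then
$\sum\phi_j\Rightarrow N(0,v)$ (Hall and Heyde, 1980, Section 3.2).

\subsection{The interpolation}

Put $C_a=\epsilon_aB_aB_a^*$ and $J=C_1+C_2$. These matrices are bounded and
diagonal, and
\[
J=J_0\oplus\sgn g,\qquad C_1J=\diag(I_M,0,-f),\qquad C_2J=\diag(0,I_M,g).
\]
Consequently $J^2=I$, and
\begin{equation}\label{e:fix}
b_a=1-\frac{\tr C_aJ}{n_a}+O(1/p),\qquad
\tr C_aC_b=p\Gamma_{ab}+O(1),\qquad \epsilon_1C_1+C_2\ge I .
\end{equation}
List the columns of $X$ and then those of $Y$ as $z_1,\dots,z_N$, where
$N=n_1+n_2$. Let $a(j)\in\{1,2\}$ be the sample containing $z_j$, and put
$r_j=B_{a(j)}z_j$. Define
\[
A_j=\sum_{i\le j}\frac{\epsilon_{a(i)}}{n_{a(i)}b_{a(i)}}\,r_ir_i^*
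+\sum_{i>j}\frac{C_{a(i)}}{n_{a(i)}},\qquad\text{so that } A_0=J,\quad A_N=A .
\]
Let $\Lambda_j$ be diagonal with entries $pn_a^{-2}\#\{i\le j:a(i)=a\}$, and
put $\Theta_j=(I-\Gamma\Lambda_j)^{-1}$. These matrices are bounded by
Lemma~\ref{l:det}. Let $E$ consist of the first $2M$ columns of $I_{p+M}$, and
set
\[
\Pi=I/p+EE^*,\qquad
K_0=1+\sup_{p,j}\sum_{a,b}\big|(\Theta_j)_{ab}\tr\Pi C_b\big|<\infty .
\]
Choose $\omega=\omega_p\to\infty$ so slowly that $\omega\le\log p$ and
$\mu_8\le p^2/\omega^6$ for both samples.

We define $R_j$ recursively from $R_0=J$. Within step $j$, write $R=R_{j-1}$
and $r=r_j$, and write $n,b,\epsilon,B,C$ for the objects with index $a(j)$.
Put
\[
G=(I-RC/n)^{-1}R,\qquad \delta=b-1+\epsilon r^*Gr/n,\qquad
R_j=G-\beta\epsilon\,Grr^*G/n,
\]
where $\beta=1/(1+\delta)$ if $|\delta|\le1/\omega$ and $\beta=1$ otherwise.
Say that step $j$ \emph{fails} if $|\delta|>1/\omega$ or one of the bounds
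\begin{equation}\label{e:stop}
\max_a|\tr C_a(R_j-J)|\le\sqrt p,\qquad \tr\Pi R_j^2\le K_0,\qquad
\tr R_j^4\le\omega p
\end{equation}
is violated. These bounds hold for $j=0$. Stop at the first failing step
$\tau$, with $\tau=N$ if there is none. \emph{All estimates below are uniform
in $j\le\tau$, and increments after $\tau$ are zero.}

For $j\le\tau$, the matrices $R$ and $G$ are known before step $j$, and $R$
satisfies \eqref{e:stop}. Hence $\|R\|\le(\omega p)^{1/4}$ and
$\|G\|_s\le2\|R\|_s$ for every $s$. Since $G-R=GCR/n$,
\begin{equation}\label{e:G}
\|G\|\le K(\omega p)^{1/4},\quad \|G\Pi^{1/2}\|_2\le K,\quad
\|G\|_2^2\le Kp,\quad \|G-R\|_1\le K .
\end{equation}

Suppose that no step up to $j$ fails. By induction and the Sherman--Morrison
formula, $G=(A_{j-1}-C/n)^{-1}$ and $R_j=A_j^{-1}$. If $\alpha>0$, then also
\begin{equation}\label{e:inertia}
\Neg A_j=\Neg J .
\end{equation}
Indeed, the segment from $A_{j-1}$ to $G^{-1}$ contains no singular matrix,
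because $\|RC/n\|<1$. On the segment from $G^{-1}$ to $A_j$, the determinant
is affine and changes by the factor $(1+\delta)/b>0$.

\subsection{One step}

With $\tilde C=C(I+GC/n)^{-1}$, the increment is
\[
\Delta=R_j-R=-\frac1n\,G\,\Xi\,G,\qquad \Xi=\beta\epsilon rr^*-\tilde C .
\]
For a test matrix $L$ known before step $j$, write
\[
\tr\Xi L=\xi(L)+\zeta(L),\qquad \xi(L)=\epsilon r^*Lr-\tr CL,\qquad
\varrho(L)=\|L\|_1+\|\xi(L)\|_{L^2},
\]
where $L^2$ norms are taken under $\E'$. Then $\E'\xi(L)=0$, and
\eqref{e:cov} gives
\begin{equation}\label{e:xi}
\|\xi(L)\|_{L^2}\le K\sqrt{\log p}\,\|L\|_2 .
\end{equation}
Put $u_j=p^{-1/2}\max_a|\tr C_a(R_j-J)|$. Thus $u_{j-1}\le1$.

\begin{lemma}\label{l:step}
The conditional probability that $|\delta|>1/\omega$ is at most
$K/(\omega p)$. Moreover
\begin{equation}\label{e:zeta}
|\E'\zeta(L)|\le\frac K{\sqrt p}\Big(u_{j-1}+\frac1\omega\Big)\varrho(L),
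\qquad \|\zeta(L)\|_{L^2}\le\frac K\omega\,\varrho(L).
\end{equation}
In particular, $\|\E'\Xi\|\le K\sqrt{(\log p)/p}$.
\end{lemma}

\begin{proof}
By \eqref{e:fix} and \eqref{e:G}, $|\E'\delta|\le Ku_{j-1}/\sqrt p+K/p$. Also
$\delta-\E'\delta=\xi(G)/n$. So \eqref{e:bs} gives
\[
\E'\delta^4\le Kp^{-2}+Kp^{-4}(\mu_4^2p^2+\mu_8\omega p)\le K\omega^{-5}/p,
\]
and Markov's inequality proves the first claim. Next,
\[
\zeta(L)=(\beta-1)\epsilon r^*Lr+\tr(C-\tilde C)L .
\]
We have $|\beta-1|\le2/\omega$, $\|r^*Lr\|_{L^2}\le K\varrho(L)$ and
$\|C-\tilde C\|\le K\|G\|/p$. This gives the $L^2$ bound. For the mean, use
$|\beta-1+\delta|\le2\omega\delta^2$. By the Cauchy--Schwarz inequality,
replacing $\beta-1$ by $-\delta$ costs at most
$K\omega^{-3/2}p^{-1/2}\varrho(L)$. By \eqref{e:cov},
\[
\E'[\delta\,\epsilon r^*Lr]=\E'\delta\cdot\tr CL
+O\big(\mu_4\|G\|\,\|L\|_1/p\big),
\]
and $\mu_4\|G\|/p=O(p^{-2/3})$. This proves \eqref{e:zeta}. For the last
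claim, take $L$ to be a projection of rank one.
\end{proof}

\subsection{W.h.p.\ no step fails}

We show that each bound in \eqref{e:stop} still holds at $j=\tau$, w.h.p.

\medskip\noindent\emph{Step 1: traces.} The increment of
$p^{-1/2}\tr C_aR_j$ is $-\tr(\Xi L)/(n\sqrt p)$, with $L=GC_aG$. Here
$\|L\|_1\le Kp$ and $\|L\|_2\le K\sqrt{\omega p}$. By \eqref{e:xi} and
\eqref{e:zeta}, the increment has conditional second moment $o(1/p)$, and its
conditional mean is at most $K(u_{j-1}+1/\omega)/p$ in absolute value. Hence
$u_j\le o_P(1)+(K/p)\sum_{i<j}u_i$. Gronwall's inequality gives
\begin{equation}\label{e:u}
\max_{j\le\tau}u_j=o_P(1).
\end{equation}

\medskip\noindent\emph{Step 2: products of two inverses.} Let $L$ range over
the finite family consisting of $C_1/p$, $C_2/p$, $\Pi$, and $E\Psi E^*$ for
$\Psi$ in a basis of test matrices. We claim that
\begin{equation}\label{e:two}
\tr LR_jC_aR_j=\sum_b(\Theta_j)_{ab}\tr LC_b+o_P(1).
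\end{equation}
Each $L$ satisfies $\|\Pi^{-1/2}L\Pi^{-1/2}\|\le K$. So $RLR$, $RLG$ and
$GLG$ have bounded trace norms, and $\|GLG-RLR\|_1=o(1)$. Fix $a$ and put
\[
P_j=\sum_b(I-\Gamma\Lambda_j)_{ab}C_b,\qquad Z_j=R_jP_jR_j-P_0 .
\]
Then $Z_0=0$, and $P_j-P_{j-1}=-n^{-2}(\tr CP_0+O(1))\,C$ by \eqref{e:fix}.
With $L'=GP_jRLG+GLRP_jG$,
\[
\tr L(Z_j-Z_{j-1})=-\frac{\tr\Xi L'}n+\frac{\tr(GLG\,\Xi\,GP_jG\,\Xi)}{n^2}
-\frac{\tr CP_0\cdot\tr CRLR}{n^2}+O(p^{-2}).
\]
Since $\|L'\|_1\le K\|G\|$, Lemma~\ref{l:step} shows that the first term is
negligible. In the second term, the parts containing $\tilde C$ have
conditional $L^1$ norm at most $K\|G\|^2/p^2=o(1/p)$. The remaining part is
the product of $\epsilon r^*GLGr/n$ and $\beta^2\epsilon r^*GP_jGr/n$. The
first factor has $L^2$ norm at most $K\sqrt{\log p}/p$. By \eqref{e:xi},
\eqref{e:G} and $|\beta-1|\le2\min(|\delta|,1)$, the second factor is within
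$Kp^{-1/3}$ in $L^2$ of the bounded number $\tr(CRP_{j-1}R)/n$. Finally,
\[
\epsilon r^*GLGr/n=\tr(CRLR)/n+\xi(GLG)/n+o(1/p),
\]
and $\xi(GLG)/n$ has conditional mean $0$ and variance $o(1/p)$. Altogether,
\[
\tr L(Z_j-Z_{j-1})=n^{-2}\tr CZ_{j-1}\cdot\tr CRLR+\text{a negligible term}.
\]
As $C/p$ belongs to our family, Gronwall's inequality gives
$\tr LZ_j=o_P(1)$ for all $L$ in the family. Multiplying these relations for
$a=1,2$ by $\Theta_j$ proves \eqref{e:two}. Now take $L=\Pi$ and use
$\epsilon_1C_1+C_2\ge I$. This gives $\tr\Pi R_j^2\le K_0-1+o_P(1)$.

\medskip\noindent\emph{Step 3: the fourth power.} Expanding and using the
Cauchy--Schwarz inequality,
\[
\tr(R+\Delta)^4\le\tr R^4+4\tr R^3\Delta+8\|R\Delta\|_2^2+3\|\Delta\|_4^4 .
\]
By Lemma~\ref{l:step}, \eqref{e:cov} and \eqref{e:bs} respectively,
\begin{align*}
|\E'\tr R^3\Delta|&\le Kp^{-1}\|\E'\Xi\|\,\|R\|\tr R^4\le Kp^{-1}\tr R^4,\\
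\E'\|R\Delta\|_2^2&\le Kp^{-2}\|RG\|_2^2\big(\|G\|_2^2+\mu_4\|G\|^2\big)
\le Kp^{-1}\tr R^4,\\
\E'\|\Delta\|_4^4&\le Kp^{-4}\big(\|G\|_2^8+(\mu_4^2+\mu_8)\|G\|_4^8\big)\le K .
\end{align*}
Thus $\E'\tr R_j^4\le(1+K/p)\tr R^4+K$. It follows that
$\E\tr R_{\tau'}^4\le Kp$ for every stopping time $\tau'\le\tau$, and so
\begin{equation}\label{e:four}
\max_{j\le\tau}\tr R_j^4=O_P(p).
\end{equation}

By Steps 1--3, w.h.p.\ $R_\tau$ satisfies \eqref{e:stop}. By
Lemma~\ref{l:step}, the probability that $|\delta|>1/\omega$ at some step is
at most $K/\omega$. Hence w.h.p.\ no step fails, $\tau=N$ and $R_N=A^{-1}$.

\subsection{The fluctuations}

\noindent\emph{Step 4: delocalization.} For each column $e$ of $E$ and
$a=1,2$, we claim that
\begin{equation}\label{e:deloc}
|B_a^*(G-J)e|_4=O_P(p^{-1/5}).
\end{equation}
Since $|(G-R)e|\le K\|R\|/p$, it suffices to bound the partial sums of the
increments $B_a^*\Delta e$. Their conditional means have norm at most
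$K\|G\|\,\|\E'\Xi\|/p\le Kp^{-5/4}\log p$. Apart from a predictable term, the
increment is $-\beta\epsilon(r^*Ge)B_a^*Gr/n$. From
$\E|w^*z|^4\le K\mu_4|w|^4$ we get $\E'|r^*Ge|^4\le K\mu_4$ and
$\E'|B_a^*Gr|_4^4\le K\mu_4\tr G^4$. So the centered increment has
$\E'|\cdot|_4^2\le Kp^{-3/2}\log^2p$. Now \eqref{e:type} and Doob's
inequality prove \eqref{e:deloc}.

\medskip\noindent\emph{Step 5: proof of {\rm(ii)} and {\rm(i)}.} The
increment of $\sqrt p\tr\Psi E^*R_jE$ is
\[
-\frac{\sqrt p}n\,\big(\xi(L)+\zeta(L)\big),\qquad L=GE\Psi E^*G .
\]
Put $w=B^*GE$, a bounded matrix with $2M$ columns. By \eqref{e:cov},
\begin{equation}\label{e:var}
\E'\xi(L)^2=q\tr(\Psi E^*GCGE)^2+(\mu_4-1-q)\sum_t(w\Psi w^*)_{tt}^2 .
\end{equation}
The matrix $B^*JE$ equals $(\epsilon_1U_1,0)$ for the first sample and
$(0,V_1)$ for the second. By [D$'$], the entrywise norm satisfies
$\mu_4|B^*JE|_4^4=O(1)$. By \eqref{e:deloc} and H\"older's inequality, we may
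therefore replace $w$ by $B^*JE$ in \eqref{e:var}, with error $o_P(1)$. In
particular $\varrho(L)=O_P(1)$. By \eqref{e:zeta} and \eqref{e:u}, the terms
$\sqrt p\,\zeta(L)/n$ are then negligible.

Multiply \eqref{e:var} by $p/n^2$ and sum over $j$. The second term gives the
last two terms of $v(\Psi)$. By \eqref{e:two}, the first gives
\[
q\sum_{a,b}\epsilon_a\epsilon_b\|\Psi_{ab}\|_2^2
\sum_j\big(\Theta_j^{\mathsf T}(\Lambda_j-\Lambda_{j-1})\Theta_j\big)_{ab}
+o_P(1).
\]
We have $\Theta_j-\Theta_{j-1}=O(1/p)$ and
\[
\Theta_j^{\mathsf T}(\Lambda_j-\Lambda_{j-1})\Theta_{j-1}
=\Lambda_j\Theta_j-\Lambda_{j-1}\Theta_{j-1}.
\]
So the inner sum telescopes to $\Lambda\Theta_N+o(1)=\sigma+o(1)$. The total
conditional variance is thus $v(\Psi)+o_P(1)$.

For the Lindeberg condition, split the current column as $z'+z''$, where $z'$
is obtained by truncating the entries at $\omega$ and centering. Then
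$|\xi(L)|\le\xi'+\xi''$, with $\xi'=K+K|w^*z'|^2$ and $\xi''=K|w^*z''|^2$.
Hoeffding's inequality gives $\E'\xi'^4\le K\omega^8$. With $z_0''$ denoting
one entry of $z''$,
\[
\E'\xi''^2\le K(\E|z_0''|^2)^2+K|w|_4^4\,\E|z_0''|^4=o_P(1).
\]
Indeed, $\E|z_0''|^2\to0$ by Lemma~\ref{l:trunc}. If the fourth moment is
finite, that lemma also gives $\E|z_0''|^4\to0$. If it is infinite, then
$\mu_4|w|_4^4=o_P(1)$ by [D$'$] and \eqref{e:deloc}. Hence, for each $\eta>0$,
\[
\E'\big[\xi(L)^2;|\xi(L)|>\eta\sqrt p\,\big]
\le\frac{16\,\E'\xi'^4}{\eta^2p}+4\,\E'\xi''^2=o_P(1).
\]

The sequence $v(\Psi)$ is bounded. Applying the martingale CLT along
subsequences on which it converges proves (ii) for
$W'=\sqrt p\,(E^*A^{-1}E-J_0)$ in place of $W$. In particular $E^*A^{-1}E$ is
invertible w.h.p. Then $A_\circ$ is invertible and $\Phi=(E^*A^{-1}E)^{-1}$,
so $W=-J_0W'J_0+o_P(1)$. Since $v(-J_0\Psi J_0)=v(\Psi)$, this proves (ii).
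If $\alpha>0$, then by \eqref{e:inertia}, w.h.p.
\[
\Neg A_\circ=\Neg A-\Neg\Phi=\Neg J-\Neg J_0=\Neg g(D_2),
\]
which completes the proof of (i).

\medskip\noindent\emph{Step 6: proof of {\rm(iii)}.} The matrix $S_1-I$ is a
sum of $n_1$ independent copies of the centered matrix
$O=(z_1z_1^*-I)/n_1$. We have $\E O^2=(p+\mu_4-2)I/n_1^2$, and
$\E\tr O^4\le K$ by \eqref{e:bs}. Thus
\[
\E\tr(S_1-I)^4\le n_1\E\tr O^4+3n_1^2\tr(\E O^2)^2\le Kp,
\]
and $\|A^{(1)}\|_4=O_P(p^{1/4})$. For $j>n_1$, the matrix $L=GA^{(1)}G$ is
known before step $j$. By \eqref{e:four}, $\|L\|_1=O_P(p)$ and
$\|L\|_2=O_P(p^{3/4})$. So, by \eqref{e:xi}, \eqref{e:zeta} and \eqref{e:u},
the increments of $p^{-1/2}\tr A^{(1)}R_j$ for $j>n_1$ are negligible. Since
$A^{(1)}=A_{n_1}-C_2$, \eqref{e:u} now gives
\[
\tr A^{(1)}A^{-1}=\tr A^{(1)}R_{n_1}+o_P(\sqrt p)
=p-\tr C_2J+o_P(\sqrt p).
\]
Finally, $A^{-1}-(0\oplus A_\circ^{-1})=A^{-1}E\Phi E^*A^{-1}$ has trace norm
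$O_P(1)$ by \eqref{e:stop}. Replacing $A^{-1}$ by $0\oplus A_\circ^{-1}$
therefore changes the left side by $O_P(p^{1/4})$. Hence
\[
\tr A^{(2)}_\circ A_\circ^{-1}=p-M-\tr A^{(1)}_\circ A_\circ^{-1}
=\tr C_2J+o_P(\sqrt p)=p\av g+o_P(\sqrt p).\qquad\square
\]

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bai, Z.\,D., Miao, B.\,Q. and Pan, G.\,M. (2007). On asymptotics of
eigenvectors of large sample covariance matrix. \emph{Ann.\ Probab.} 35,
1532--1572.
\item Bai, Z.\,D. and Silverstein, J.\,W. (1998). No eigenvalues outside the
support of the limiting spectral distribution of large-dimensional sample
covariance matrices. \emph{Ann.\ Probab.} 26, 316--345.
\item Bai, Z.\,D. and Silverstein, J.\,W. (1999). Exact separation of
eigenvalues of large dimensional sample covariance matrices.
\emph{Ann.\ Probab.} 27, 1536--1555.
\item Bai, Z.\,D. and Yao, J. (2008). Central limit theorems for eigenvalues
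in a spiked population model. \emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\
Statist.} 44, 447--474.
\item Bai, Z.\,D. and Yao, J. (2012). On sample eigenvalues in a generalized
spiked population model. \emph{J.\ Multivariate Anal.} 106, 167--177.
\item Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of
the largest eigenvalue for nonnull complex sample covariance matrices.
\emph{Ann.\ Probab.} 33, 1643--1697.
\item Batson, J., Spielman, D.\,A. and Srivastava, N. (2012). Twice-Ramanujan
sparsifiers. \emph{SIAM J.\ Comput.} 41, 1704--1721.
\item Chafa\"\i, D. and Tikhomirov, K. (2018). On the convergence of the
extremal eigenvalues of empirical covariance matrices with dependence.
\emph{Probab.\ Theory Related Fields} 170, 847--889.
\item Hall, P. and Heyde, C.\,C. (1980). \emph{Martingale Limit Theory and Its
Application}. Academic Press.
\item Jiang, D. and Bai, Z.\,D. (2021). Generalized four moment theorem and an
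application to CLT for spiked eigenvalues of high-dimensional covariance
matrices. \emph{Bernoulli} 27, 274--294.
\item Jiang, D., Hou, Z. and Bai, Z.\,D. (2019). Generalized four moment
theorem with an application to the CLT for the spiked eigenvalues of
high-dimensional general Fisher-matrices. arXiv:1904.09236.
\item Jiang, D., Hou, Z., Bai, Z.\,D. and Li, R. (2022). Invariance principle
and CLT for the spiked eigenvalues of large-dimensional Fisher matrices and
applications. arXiv:2203.14248.
\item Jiang, D., Hu, J. and Hou, Z. (2019). The limits of the sample spiked
eigenvalues for a high-dimensional generalized Fisher matrix and its
applications. arXiv:1912.02819.
\item Johnstone, I.\,M. (2001). On the distribution of the largest eigenvalue
in principal components analysis. \emph{Ann.\ Statist.} 29, 295--327.
\item Ma, R. and Misiakiewicz, T. (2026). The anisotropic local law for sample
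covariance matrices under quadratic-form concentration. arXiv:2609.09440.
\item Mar\v cenko, V.\,A. and Pastur, L.\,A. (1967). Distribution of
eigenvalues for some sets of random matrices. \emph{Math.\ USSR-Sb.} 1,
457--483.
\item Paul, D. (2007). Asymptotics of sample eigenstructure for a large
dimensional spiked covariance model. \emph{Statist.\ Sinica} 17, 1617--1642.
\item Pinelis, I. (1994). Optimum bounds for the distributions of martingales
in Banach spaces. \emph{Ann.\ Probab.} 22, 1679--1706.
\item von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner
matrices. arXiv:1906.10677.
\item Srivastava, N. and Vershynin, R. (2013). Covariance estimation for
distributions with $2+\varepsilon$ moments. \emph{Ann.\ Probab.} 41,
3081--3111.
\item Tao, T. and Vu, V. (2011). Random matrices: universality of local
eigenvalue statistics. \emph{Acta Math.} 206, 127--204.
\item Wang, Q. and Yao, J. (2017). Extreme eigenvalues of large-dimensional
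spiked Fisher matrices with application. \emph{Ann.\ Statist.} 45, 415--460.
\item Zheng, S., Bai, Z.\,D. and Yao, J. (2017). CLT for eigenvalue statistics
of large-dimensional general Fisher matrices with applications.
\emph{Bernoulli} 23, 1130--1178.
\end{list}}

\end{document}
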